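\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cer}{\mathrm{Cer}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\gks}{\Delta_{GKS}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title[Ceresa cycles of modular curves via Fricke involutions]{Non-triviality of algebraic cycles on modular curves via Fricke involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

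\begin{abstract}
A curve with a base point determines two homologically trivial $1$-cycles: the \textit{Ceresa cycle} on its Jacobian and the \textit{Gross--Kudla--Schoen cycle} on its cube. Kerr, Li, Qiu and Yang used the Gross--Zagier formula to show that both have infinite order for the modular curve of level $\Gamma_1(2N)\cap\Gamma(2)$, for a large set of $N$. We give a short proof of their theorem which uses no $L$-functions of modular forms and applies to every $N\ge 49$. If either cycle were torsion, the Eichler--Shimura congruence would produce a function of small degree with poles at the fixed points of a Fricke involution. The curve has too many supersingular points for such a function to exist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ceresa and Gross--Kudla--Schoen cycles}

Let $C$ be a smooth projective complex curve with a base point $o$, by which we mean any divisor of degree $1$. The \textit{Ceresa cycle} $\Cer(C,o)\in\CH_1(\Jac(C))$ is the difference between the image of $C$ in its Jacobian and the reflection of this image in the origin. Its counterpart on $C^3$ is the \textit{Gross--Kudla--Schoen modified diagonal cycle} $\gks(C,o)\in\CH_1(C^3)$ of \cite{GK,GS}. All Chow groups here have rational coefficients, so ``nontrivial'' means ``of infinite order''.

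Ceresa \cite{Ceresa} proved that his cycle is nontrivial for a very general curve of genus at least $3$, but this does not decide the question for any given curve. Qiu \cite[Conjecture 1.2.2]{Qiu} conjectured that it is trivial for only finitely many Shimura curves. Kerr, Li, Qiu and Yang \cite{KLQY} confirmed this for the family of modular curves
\[
X_N=\Gamma_N\backslash\overline{\BH},\qquad \Gamma_N=\Gamma_1(2N)\cap\Gamma(2).
\]
We give a simpler proof of their result, in the following stronger form.

\begin{thm}\label{thm:main}
Suppose that $N\ge 49$ or $N\in\{37,43\}$. Then $\Cer(X_N,o)$ and $\gks(X_N,o)$ are nontrivial for every base point $o$.
\end{thm}

This contains all three non-triviality theorems of \cite{KLQY}, which we collect in one statement.

\begin{thm}[{\cite[Theorems 1.1--1.3]{KLQY}}]\label{thm:KLQY}
The cycles $\Cer(X_N,o)$ and $\gks(X_N,o)$ are nontrivial for every base point $o$ in each of the following cases:
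\begin{enumerate}
\item $N$ has a prime factor $p$ with $p\in\{37,43,53,61,67\}$ or $p>71$;
\item $p^2\mid N$ for a prime $p\ge 11$;
\item $N>2^6\cdot3^4\cdot5^2\cdot7^2\cdot 11\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31\cdot41\cdot47\cdot59\cdot71$;
\item some weight $2$ newform $f$ on $\Gamma_0(N)$ has root number $-1$ and $L'(f,1)\ne0$.
\end{enumerate}
\end{thm}

\subsection{Fixed divisors of Fricke involutions and a non-torsion criterion}

The curve $X_N$ covers $X_0(4N)$. Each primitive $4N$-th root of unity $\zeta$ determines a lift $w_\zeta$ to $X_N$ of the Fricke involution of $X_0(4N)$. Let $R_\zeta$ be the sum of the fixed points of $w_\zeta$, and let $T_\ell$ be the Hecke correspondence at a prime $\ell\nmid 2N$. If either of the two cycles is trivial, the Riemann--Hurwitz formula makes every $R_\zeta$ proportional to the canonical class. It follows that the degree $0$ divisor
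\[
D=T_\ell R_\zeta-(\ell+1)R_{\zeta^\ell}
\]
is torsion in $\Jac(X_N)$. The main step is to rule this out. Write $h(d)$ for the class number of the quadratic order of discriminant $d$, and put
\[
\mu_N=4N^2\prod_{p\mid 2N}(1-p^{-2}),\qquad
c_\ell=\frac{24(\ell^3+\ell^2+1)}{\ell-1}.
\]

\begin{thm}\label{thm:criterion}
Let $N\ge2$ and let $\ell\nmid 2N$ be a prime. If
\begin{equation}\label{eq:criterion}
\mu_N/h(-4N)>c_\ell,
\end{equation}
then $D$ has infinite order in $\Jac(X_N)$.
\end{thm}

The proof rests on one observation: modulo $\ell$, the square of Frobenius and the diamond operator $\dia{\ell}$ have the same effect on $R_\zeta$. We use it twice. First, together with the Eichler--Shimura congruence it shows that $D$ reduces to zero, so that $D$ is principal if it is torsion. Second, it makes $R_\zeta$ rational on the twist of $X_N$ over $\BF_{\ell^2}$ on which all supersingular points are rational. Counting these points shows that $D$ is not principal.

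Since $\mu_N$ grows like $N^2$ and $h(-4N)=O(\sqrt N\log N)$, condition \eqref{eq:criterion} is easy to meet. Only sixteen small class numbers have to be looked at individually.

\subsection{History and related work}

Testing the modified diagonal cycle on a point of the Jacobian is the Chow--Heegner construction of Darmon--Rotger--Sols \cite{DRS}, applied to Fermat curves by Eskandari--Murty \cite{EM}. In \cite{KLQY}, a pullback formula for special divisors shows that all Heegner divisors on $X_N$ arise in this way. A non-torsion one is then supplied by the Gross--Zagier formula, together with non-vanishing theorems for quadratic twists and for central derivatives. We need none of these results, and we do not reprove the pullback formula.

The closest earlier work is that of Lupoian--Rawson \cite{LR}. They prove non-triviality for all non-hyperelliptic $X_0(p)$ and for all but finitely many $X_0(N)$, and hence for the curves $X_N$ above them. For $p\equiv 11\bmod 12$ they already use the fixed points of the Fricke involution and, following Mazur \cite[III.2]{Mazur}, compare a class number with the degree of a function. Their proof uses Mazur's determination of the rational torsion of $J_0(p)$, the special fibre at $p$, and a computation for the primes $p\equiv 11\bmod 12$ below $104711$. Some prime power levels require the Gross--Zagier formula or period computations. The argument below is shorter because it stays on $X_N$, whose index is quadratic in $N$, and because it needs no knowledge of the torsion subgroup. It does not recover their results on $X_0(N)$.

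The separate tools are known. The facts in Section \ref{sec:cycle} are standard (compare \cite{DRS,Zhang,LS,LR}), and we include their short proofs. The Eichler--Shimura congruence is a familiar way to annihilate torsion points; see for instance \cite{DLS}. Bounding the degree of a function by counting supersingular points is Ogg's method \cite{Ogg}, and its twisted version appears in \cite[Lemmas 3.20--3.22]{BGGP} and \cite[\S3]{Poonen}. Our contribution is to notice that the divisors $R_\zeta$ are suited to both tools at once.

\section{The Ceresa cycle and the Gross--Kudla--Schoen cycle}\label{sec:cycle}

\subsection{The two cycles}

Let $C$ be a smooth projective connected complex curve of genus $g$, with canonical divisor $K_C$ and base point $o$. We write $\sim$ for linear equivalence of divisors, and $\equiv$ for linear equivalence up to torsion, that is, equality in $\CH^1(C)$.

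\begin{defn}
Let $\iota_o\colon C\to\Jac(C)$ be the map $x\mapsto[x-o]$. For a non-empty $I\subset\{1,2,3\}$, let $C_I\in \CH_1(C^3)$ be the product of the diagonal curve in the factors indexed by $I$ with the divisor $o$ in each remaining factor. Then
\begin{align*}
\Cer(C,o)&=\iota_{o*}[C]-[-1]_*\iota_{o*}[C],\\
\gks(C,o)&=C_{123}-C_{12}-C_{13}-C_{23}+C_1+C_2+C_3.
\end{align*}
We call the pair $(C,o)$ \textit{null} if at least one of these two cycles is trivial.
\end{defn}

\begin{lem}\label{lem:cover}
If $(C,o)$ is null and $\pi\colon C\to C'$ is a non-constant morphism of curves, then $(C',\pi_*o)$ is null.
\end{lem}

\begin{proof}
The map $\pi\times\pi\times\pi$ pushes $C_I$ forward to $\deg(\pi)\,C'_I$. The homomorphism $\pi_*\colon\Jac(C)\to\Jac(C')$ commutes with $[-1]$ and satisfies $\pi_*\circ\iota_o=\iota_{\pi_*o}\circ\pi$. So each of the two cycles of $(C,o)$ pushes forward to $\deg(\pi)$ times the corresponding cycle of $(C',\pi_*o)$.
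\end{proof}

\subsection{The canonical class and the fixed divisor of an involution}

\begin{lem}\label{lem:canonical}
If $(C,o)$ is null, then $K_C\equiv(2g-2)o$.
\end{lem}

\begin{proof}
This is clear for $g\le1$, so let $g\ge 2$.

Suppose that $\gks(C,o)=0$. Let $\delta\subset C^2$ be the diagonal, and let $p_{12}$ and $p_3$ be the projections of $C^3$ to $C^2$ and $C$. The homomorphism $W\mapsto p_{3*}(p_{12}^*\delta\cdot W)$ sends $C_{123}$ to $-K_C$ and $C_{12}$ to $(2-2g)o$, by adjunction. It sends each of $C_{13},C_{23},C_1,C_2$ to $o$, and $C_3$ to $0$. Hence it sends $\gks(C,o)$ to $(2g-2)o-K_C$, which is therefore torsion.

Suppose that $\Cer(C,o)=0$. Choose a divisor $\kappa$ with $2\kappa\sim K_C$. The theta divisor $\Theta=\{a\in\Jac(C): h^0(a+\kappa)>0\}$ is symmetric, and Riemann's theorem \cite[\S11.3]{BL} gives $\iota_o^*\Theta\sim\kappa+o$. Consider the homomorphism $\CH_1(\Jac(C))\to\Jac(C)\otimes\BQ$ which intersects with $\Theta$ and adds up the resulting points. It sends $\iota_{o*}[C]$ to $\kappa+o-g\,o$. By symmetry it sends $[-1]_*\iota_{o*}[C]$ to the negative of this class. Hence it sends $\Cer(C,o)$ to $K_C-(2g-2)o$, which is again torsion.
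\end{proof}

\begin{prop}\label{prop:fixed}
Suppose that $(C,o)$ is null and $g\ge2$. Let $w\neq 1$ be an involution of $C$, and let $R$ be the sum of its fixed points. Then
\[
R\equiv\frac{\deg R}{2g-2}\,K_C .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:canonical} we have $o\equiv K_C/(2g-2)$, and so $w_*o\equiv o$. Let $\pi\colon C\to C'$ be the quotient by $w$, and let $g'$ be the genus of $C'$. Lemmas \ref{lem:cover} and \ref{lem:canonical} give $K_{C'}\equiv(2g'-2)\pi_*o$. By the Riemann--Hurwitz formula,
\[
R\sim K_C-\pi^*K_{C'}\equiv K_C-(2g'-2)(o+w_*o).
\]
Thus $R$ is a rational multiple of $K_C$ in $\CH^1(C)$, and degrees determine the multiple.
\end{proof}

\section{Fixed divisors of Fricke involutions on modular curves}\label{sec:fricke}

In this section we prove Theorem \ref{thm:criterion}. Fix $N\ge2$ and a prime $\ell\nmid2N$, and write $M=4N$ and $X=X_N$. For the standard facts on modular curves recalled below we refer to \cite{KM} and \cite[Chapter 8]{DS}.

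\subsection{The modular curve and its Fricke involutions}

Conjugation by $\mathrm{diag}(1,2)$ takes $\Gamma_N$ to $\Gamma_0(M)\cap\Gamma_1(2N)$. We may therefore identify $X$ with the quotient of $X_1(M)$ by the diamond involution $\dia{1+2N}$.

By Igusa's theorem, $X_1(M)$ has a smooth projective model over $\BZ[1/M]$ with geometrically connected fibres. Since $2$ is invertible in this ring, the quotient gives such a model of $X$. Its non-cuspidal geometric points are the isomorphism classes of pairs $(E,P)$, where $E$ is an elliptic curve and $P$ is a point of order $M$, taken up to multiplication by the group
\[
H=\{\pm1,\ \pm1+2N\}\subset(\BZ/M\BZ)^\times .
\]
This group has order $4$, so the points of order $M$ on a given $E$ form exactly $\frac14M^2\prod_{p\mid M}(1-p^{-2})=\mu_N$ orbits under $H$. The diamond operators $\dia{d}$, for $d\in(\BZ/M\BZ)^\times$, and the Hecke correspondence $T_\ell$ are defined over $\BQ$ and given by
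\[
\dia{d}(E,P)=(E,dP),\qquad T_\ell(E,P)=\sum_{G\subset E,\ \#G=\ell}(E/G,\ P\bmod G).
\]

For a primitive $M$-th root of unity $\zeta$, the Fricke involution $w_\zeta$ of $X_1(M)$ is
\[
w_\zeta(E,P)=(E/\BZ P,\ Q\bmod \BZ P),
\]
where $Q\in E[M]$ is any point with Weil pairing $e_M(P,Q)=\zeta$. The pairing is bilinear and Galois equivariant, so
\[
\dia{d}\,w_\zeta=w_{\zeta^d}=w_\zeta\,\dia{d}^{-1},\qquad
\sigma\, w_\zeta\,\sigma^{-1}=w_{\sigma\zeta}\quad(\sigma\in\Gal(\overline\BQ/\BQ)).
\]
In particular $w_\zeta$ descends to an involution of $X$, which lies over the Fricke involution of $X_0(M)$. Let $R_\zeta$ be the sum of its fixed points on $X$. The relations above give
\begin{equation}\label{eq:conj}
\sigma R_\zeta=R_{\sigma\zeta},\qquad \dia{d}R_\zeta=R_{\zeta^{d^2}}.
\end{equation}

\begin{lem}\label{lem:degree}
The divisor $R_\zeta$ has degree $2h(-4N)$. Each of its points is a pair $(E,P)$ with $\End(E)\simeq\BZ[\sqrt{-M}]$.
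\end{lem}

\begin{proof}
We use the classical description of the fixed points of the Fricke involution of $X_0(M)$; see \cite[\S2]{Ogg}. For $M>4$ and $M\not\equiv3\bmod4$ there are exactly $h(-4M)$ of them, namely the pairs $(E,\ker\sqrt{-M})$ with $\End(E)\simeq\BZ[\sqrt{-M}]$. This gives the second claim.

Let $S\subset X$ be the fibre above one of these points. It is stable under $w_\zeta$, and $(\BZ/M\BZ)^\times$ acts transitively on it. So each point of $S$ is fixed by $w_{\zeta^d}=\dia{d}w_\zeta$ for exactly $\varphi(M)/\#S$ values of $d$. Summing over all points of all these fibres gives
\[
\sum_{d\in(\BZ/M\BZ)^\times}\deg R_{\zeta^d}=\varphi(M)\,h(-4M).
\]
The divisors $R_{\zeta^d}$ are Galois conjugate by \eqref{eq:conj}, so each has degree $h(-4M)=h(-16N)$. This equals $2h(-4N)$ by the formula for the class number of an order \cite[\S7]{Cox}.
\end{proof}

\subsection{Reduction modulo $\ell$}

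Fix a prime of $\overline\BQ$ above $\ell$, and denote reduction at this prime by a bar. Let $\Fr$ be the permutation of $X(\overline\BF_\ell)$ induced by the $\ell$-th power map. It commutes with the diamond operators. The Eichler--Shimura congruence \cite[\S8.7]{DS}, pushed forward from $X_1(M)$ to $X$, is the equality of divisors
\begin{equation}\label{eq:ES}
\overline{T_\ell Z}=\Fr\,\overline Z+\ell\,\dia{\ell}\,\Fr^{-1}\overline Z,
\end{equation}
valid for every divisor $Z$ on $X_{\overline\BQ}$. Taking $\sigma$ in \eqref{eq:conj} to be a Frobenius element and $d=\ell$, we obtain the key identity
\begin{equation}\label{eq:key}
\Fr\,\overline R_\zeta=\overline R_{\zeta^\ell}=\dia{\ell}\,\Fr^{-1}\overline R_\zeta .
\end{equation}

\begin{lem}\label{lem:principal}
The divisor $D=T_\ell R_\zeta-(\ell+1)R_{\zeta^\ell}$ is not the zero divisor. If its class in $\Jac(X)$ is torsion, then $D$ is principal.
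\end{lem}

\begin{proof}
Let $(\BC/\Lambda,P)$ be a point of $R_\zeta$. By Lemma \ref{lem:degree}, $\sqrt{-M}$ acts on $\ell^{-1}\Lambda/\Lambda$, with trace $0$ and determinant $M$. Since $\ell\nmid 2M$, it does not act as a scalar. Hence some lattice $\Lambda'$ containing $\Lambda$ with index $\ell$ is not stable under $\sqrt{-M}$. The point of $T_\ell R_\zeta$ given by $\BC/\Lambda'$ does not lie in $R_{\zeta^\ell}$, again by Lemma \ref{lem:degree}. So $D\ne0$.

By \eqref{eq:ES} and \eqref{eq:key} we have $\overline D=0$. For an abelian variety over a number field, reduction is injective on rational torsion points at any prime of good reduction above $\ell$ whose ramification index is less than $\ell-1$ \cite[Appendix]{Katz}. By \eqref{eq:conj}, $D$ is defined over $\BQ(\zeta)$, in which the odd prime $\ell$ is unramified. So if the class of $D$ is torsion, it is zero.
\end{proof}

\subsection{Counting supersingular points}

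\begin{lem}\label{lem:count}
If \eqref{eq:criterion} holds, then $h^0(X,(\ell+1)R_\zeta)=1$ for every $\zeta$.
\end{lem}

\begin{proof}
Let $X'$ be the twist of $X_{\BF_{\ell^2}}$ by the automorphism $\dia{\ell}^{-1}$. Thus $X'$ is a curve over $\BF_{\ell^2}$ which is identified with $X$ over $\overline\BF_\ell$, and whose Frobenius acts on geometric points by $\Phi=\dia{\ell}^{-1}\Fr^2$. By \eqref{eq:key} we have $\Phi\,\overline R_\zeta=\overline R_\zeta$, so $\overline R_\zeta$ is an $\BF_{\ell^2}$-rational divisor on $X'$.

We first bound $\#X'(\BF_{\ell^2})$ from below. If $E$ is supersingular, multiplication by $\ell$ is purely inseparable of degree $\ell^2$, so it is the $\ell^2$-power Frobenius isogeny followed by an isomorphism. This says that $\Fr^2(E,P)=(E,\ell P)$, so $(E,P)$ is fixed by $\Phi$. The points of $X'$ above $E$ are the orbits of $\Aut(E)/\{\pm1\}$ on a set with $\mu_N$ elements, and hence there are at least $2\mu_N/\#\Aut(E)$ of them. The Eichler--Deuring mass formula \cite[\S12.4]{KM} states that $\sum_E1/\#\Aut(E)=(\ell-1)/24$, where $E$ runs over the supersingular curves over $\overline\BF_\ell$. Therefore
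\begin{equation}\label{eq:lower}
\#X'(\BF_{\ell^2})\ge\frac{(\ell-1)\mu_N}{12}.
\end{equation}

Now suppose that $h^0(X,(\ell+1)R_\zeta)\ge2$, and put $r=\deg R_\zeta=2h(-4N)$. Since $h^0$ cannot drop under reduction and is unchanged by field extension, $h^0(X',(\ell+1)\overline R_\zeta)\ge2$. So there is a non-constant function $u\in\BF_{\ell^2}(X')$ of degree at most $(\ell+1)r$ with at most $r$ distinct poles. Every rational point of $X'$ is either a pole of $u$ or a zero of $u-a$ for some $a\in\BF_{\ell^2}$. Hence
\begin{equation}\label{eq:upper}
\#X'(\BF_{\ell^2})\le r+\ell^2(\ell+1)r=2(\ell^3+\ell^2+1)\,h(-4N).
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give $\mu_N\le c_\ell\,h(-4N)$, contrary to \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $D$ were torsion, then by Lemma \ref{lem:principal} it would be the divisor of a non-constant function. This function would lie in $H^0(X,(\ell+1)R_{\zeta^\ell})$, contradicting Lemma \ref{lem:count}.
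\end{proof}

\section{Non-triviality of the two cycles for the modular curves $X_N$}\label{sec:mainproof}

In this section we combine Proposition \ref{prop:fixed} with Theorem \ref{thm:criterion}, and then check condition \eqref{eq:criterion}.

\subsection{Proof of non-triviality under the numerical condition}

\begin{thm}\label{thm:conditional}
Let $N\ge2$, and suppose that \eqref{eq:criterion} holds for some prime $\ell\nmid2N$. Then $(X_N,o)$ is not null for any base point $o$.
\end{thm}

\begin{proof}
Write $X=X_N$. By Lemma \ref{lem:count}, the divisor $(\ell+1)R_\zeta$, of degree at least $8$, has $h^0=1$. So $X$ has genus $g\ge2$, by Riemann--Roch.

As in \cite{KLQY}, the canonical class is cuspidal. Indeed, $\Gamma_N\subset\Gamma(2)$ has no elliptic elements, so the nowhere vanishing invariant form $\eta(\tau)^{24}(d\tau)^{6}$ on $\BH$ shows that $6K_X\sim B$ for a divisor $B$ supported on the cusps. The divisor $T_\ell B-(\ell+1)B$ has degree $0$ and is supported on the cusps. Every such divisor is torsion, by the Manin--Drinfeld theorem \cite{Manin,Drinfeld}. Hence $T_\ell K_X\equiv(\ell+1)K_X$.

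Suppose that $(X,o)$ is null. By Proposition \ref{prop:fixed} and Lemma \ref{lem:degree}, we have $R_\zeta\equiv R_{\zeta^\ell}\equiv tK_X$ with $t=h(-4N)/(g-1)$. Then
\[
D\equiv t\,\bigl(T_\ell K_X-(\ell+1)K_X\bigr)\equiv0,
\]
which contradicts Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Explicit levels}

The next lemma is the usual elementary bound for a class number.

\begin{lem}\label{lem:bound}
For $N\ge2$ we have
\[
\frac{\mu_N}{h(-4N)}>b(N),\qquad\text{where}\quad b(N)=\frac{24\,N^{3/2}}{\pi\,(2+\log N)}.
\]
\end{lem}

\begin{proof}
Let $\chi$ be the Kronecker symbol $\bigl(\frac{-4N}{\cdot}\bigr)$. Dirichlet's class number formula, which also holds for non-maximal orders \cite[\S5.3]{Cohen}, gives $h(-4N)=\frac{2\sqrt N}{\pi}L(1,\chi)$.

The character $\chi$ modulo $4N$ is non-principal and vanishes on even integers, so it takes the value $1$ at most $N$ times in a period. Hence $\sum_{k\le n}\chi(k)\le\min(\lceil n/2\rceil,N)$ for all $n$. The right side is the $n$-th partial sum of the indicator function of $\{1,3,\dots,2N-1\}$. By partial summation,
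\[
L(1,\chi)\le\sum_{k=1}^{N}\frac1{2k-1}\le1+\frac12\log N,
\]
where the last step uses $\frac1{2k-1}\le\frac12\int_{k-1}^k\frac{dx}x$ for $k\ge2$. So $h(-4N)\le\sqrt N(2+\log N)/\pi$. Finally, $\mu_N>4N^2\prod_p(1-p^{-2})=24N^2/\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $c_3=444$, $c_5=906$ and $c_7=1572$. The function $b$ is increasing, and
\[
b(49)>444.7,\qquad b(84)>914,\qquad b(135)>1735 .
\]
Let $N\ge49$, let $\ell$ be the least odd prime not dividing $N$, and assume first that $\ell\le 7$. By Lemma \ref{lem:bound}, condition \eqref{eq:criterion} holds unless $\ell=5$ and $N<84$, or $\ell=7$ and $N<135$. The table below lists these thirteen levels, together with $N=35,37,43$. The class numbers are found by counting reduced forms, and are tabulated in \cite{OEIS}.
\[
\begin{array}{c|ccccccccc}
 &\multicolumn{9}{c}{\ell=5}\\
N&51&54&57&63&66&69&72&78&81\\ \hline
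h(-4N)&6&6&4&4&8&8&4&4&6\\
\mu_N/h(-4N)&1152&1296&2160&2592&1440&1584&3456&4032&2916
\end{array}
\]
\[
\begin{array}{c|cccc|ccc}
 &\multicolumn{4}{c|}{\ell=7}&\multicolumn{3}{c}{\ell=3}\\
N&60&75&90&120&35&37&43\\ \hline
h(-4N)&4&6&8&8&6&2&3\\
\mu_N/h(-4N)&2304&2400&2592&4608&576&2052&1848
\end{array}
\]
In every column the last entry exceeds $c_\ell$. So Theorem \ref{thm:conditional} applies to $N=35,37,43$ and to every $N\ge49$ with $\ell\le7$.

If $\ell>7$, then $35\mid N$, so $X_N$ covers $X_{35}$. No pair $(X_{35},o')$ is null, and so by Lemma \ref{lem:cover} no pair $(X_N,o)$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KLQY}]
In cases (1)--(3) it is immediate that $N\in\{37,43\}$ or $N\ge 49$. The same holds in case (4), because the only levels below $49$ with a weight $2$ newform on $\Gamma_0(N)$ of root number $-1$ are $37$ and $43$ \cite[Table 5]{Antwerp}. Now apply Theorem \ref{thm:main}.
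\end{proof}

\subsection{Remarks on Abel--Jacobi maps and smaller levels}

The proofs in Section \ref{sec:cycle} use only push-forward, intersection with a divisor and the Albanese map, all of which are compatible with Abel--Jacobi maps. They remain valid if ``null'' is taken to mean that one of the two cycles has torsion image in its intermediate Jacobian. So for the levels in Theorem \ref{thm:main}, the Abel--Jacobi images of both cycles have infinite order as well.

With $\ell$ the least odd prime not dividing $N$, the values in \cite{OEIS} show that \eqref{eq:criterion} also holds for $N=22,23,25,28,31,32,34$, and for all $38\le N\le48$ other than $45$. Theorem \ref{thm:conditional} therefore covers these levels too. We do not decide the remaining small levels.

\end{document}
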